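\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The critical H\"older exponent in the boundary Harnack principle
for singular equations of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of equations modelled on
$$
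\dv\big((\M(x)\nabla u\cdot\nabla u)^{\frac{p-2}{2}}\,\M(x)\nabla u\big)=0,
$$
with $\M$ measurable and uniformly elliptic, which vanish on a H\"older graph of
order $\alpha$. For $p=2$, Ba\~nuelos, Bass and Burdzy proved the boundary
Harnack principle for every $\alpha>0$. We show that for $1<p<2$ and $n\ge3$
there is a positive critical order: the principle holds if $\alpha>1-p/2$ and
can fail if $\alpha<1-p/2$. For $p>2$ we prove it when $\alpha>(p-2)/(2p-2)$,
and, for the $p$-Laplacian in $\R^3$, for every $\alpha>0$.
\end{abstract}

\section{Introduction and main results}

Fix $n\ge2$, $1<p<\infty$, $0<\alpha<1$ and $H\ge1$, and consider the H\"older domain
\begin{equation}\label{dom}
\Omega=\{(x',x_n)\in\R^n:\ x_n>f(x')\},\qquad f(0)=0,\quad
|f(x')-f(y')|\le H|x'-y'|^{\alpha}.
\end{equation}
Our subject is the behaviour near $\partial\Omega$ of positive solutions of
\begin{equation}\label{eq}
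\dv\A(x,\nabla u)=0 .
\end{equation}
The field $\A:\R^n\times\R^n\to\R^n$ is measurable in $x$, satisfies
$\A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi)$ for $t\ne0$, and for some $\Lambda\ge1$
\begin{equation}\label{str}
\begin{aligned}
(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|\A(x,\xi)-\A(x,\xi')|&\le\Lambda(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{aligned}
\end{equation}
The model case is
\begin{equation}\label{model}
\A(x,\xi)=(\M(x)\xi\cdot\xi)^{\frac{p-2}{2}}\,\M(x)\xi,
\end{equation}
where $\M$ is a measurable symmetric matrix whose eigenvalues lie between two
positive constants. Put
$$
Q_r=\{|x'|<r,\ |x_n|<4Hr\},\qquad x^0=3He_n .
$$

\begin{definition}
The class $\cS$ consists of the positive continuous weak solutions $u$ of
\eqref{eq} in $\Omega\cap Q_2$ such that $u(x^0)=1$ and
$\eta u\in W^{1,p}_0(\Omega)$ for all $\eta\in C_0^\infty(Q_2)$.
These functions are extended by zero to $Q_2\setminus\Omega$.
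\end{definition}

The boundary Harnack principle is the assertion that
\begin{equation}\label{bhp}
C^{-1}u\le v\le Cu\quad\text{in }\Omega\cap Q_1\qquad\text{for all }u,v\in\cS .
\end{equation}
For linear equations it holds for every $\alpha>0$ \cite{BBB}. We ask for which
$\alpha$ it holds when $p\ne2$. Set
$$
\alpha_p=\frac{|p-2|}{p+|p-2|}=
\begin{cases}1-p/2,&1<p\le2,\\ (p-2)/(2p-2),&p\ge2.\end{cases}
$$

\begin{theorem}\label{th1}
If $\alpha>\alpha_p$, then \eqref{bhp} holds with a constant $C$ depending only
on $n$, $p$, $\Lambda$, $\alpha$ and $H$.
\end{theorem}

No thickness of $\R^n\setminus\Omega$ is assumed. Since $\alpha_p<1/2$, the order
$\alpha=1/2$ is admissible for every $p$. Our main result is that in the singular
case $\alpha_p$ is the true threshold.

\begin{theorem}\label{th2}
Let $n\ge3$, $1<p<2$ and $0<\alpha<1-p/2$. There exist a domain \eqref{dom}, a
field of the form \eqref{model} and functions $u_1,u_2\in\cS$, continuous in $Q_2$,
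such that
$$
\limsup_{\Omega\ni x\to0}\frac{u_2(x)}{u_1(x)}=+\infty .
$$
\end{theorem}

\begin{remark}
Thus the theorem of \cite{BBB} fails for each $p<2$, however close to $2$.
The Carleson estimate, on the other hand, holds for all $p$ and all $\alpha>0$
(Lemma \ref{carl}). So for these equations it does not imply the boundary
Harnack principle.
\end{remark}

For the degenerate $p$-Laplacian in three dimensions no restriction on $\alpha$
is needed.

\begin{theorem}\label{th3}
Let $n=3$, $p>2$ and $\A(x,\xi)=|\xi|^{p-2}\xi$. Then \eqref{bhp} holds for every
$\alpha>0$, with $C$ depending only on $p$, $\alpha$ and $H$.
\end{theorem}

\begin{remark}
The ellipticity ratio in Theorem \ref{th2} depends on $p$ and $\alpha$.
We do not decide the endpoint $\alpha=\alpha_p$, nor whether $\alpha_p$ is optimal
when $p>2$. Theorem \ref{th2} uses variable coefficients and makes no claim about
the $p$-Laplacian itself.
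\end{remark}

We now describe the earlier work. For harmonic functions in Lipschitz domains the
principle is due to Ancona \cite{An}, Dahlberg \cite{Da} and Wu \cite{Wu}.
For linear equations in divergence form, Bass and Burdzy \cite{BB1} reached
$\alpha>1/2$, and Ba\~nuelos, Bass and Burdzy \cite{BBB} all $\alpha>0$.
Analytic proofs were given by Ferrari \cite{Fe} and by De Silva and Savin
\cite{DS}. For the Laplacian, Aikawa \cite{Ai1,Ai2} went on to find the sharp
modulus of continuity of $f$. For linear equations in non-divergence form the
critical order is $1/2$ \cite{BB2}.

For $p$-harmonic functions the principle was proved in $C^{1,1}$ domains by
Aikawa, Kilpel\"ainen, Shanmugalingam and Zhong \cite{AKSZ}, and in Lipschitz
and Reifenberg flat domains by Lewis and Nystr\"om \cite{LN1,LN2,LN3}.
Very recently Hara \cite{Ha} proved it in all uniform domains, also for
homogeneous monotone operators with measurable coefficients. A H\"older domain
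may have cusps and deep narrow trenches, and need not be uniform. We know of no
published boundary Harnack principle for such domains with $p\neq2$.

The proof of Theorem \ref{th1} starts from two known ideas. The first is the
alternative used in \cite{BBB,DS}: in a small cube, either the complement of
$\Omega$ has large capacity, or a Harnack inequality in measure holds in the
column above the cube. The second, used in \cite{Ha}, is to estimate $(v-Mu)_+$
along an increasing sequence of levels $M$. We show that passing from $M$ to
$(1+\tau)M$ costs only a factor $\tau^{-|p-2|}$. This exponent produces $\alpha_p$.

The idea of Theorem \ref{th2} is as follows. The equation linearized at a function
$u$ has conductivity $|\nabla u|^{p-2}$. For $p<2$, a line along which $\nabla u$
is very small therefore acts as a highly conducting wire. We lay such wires along
a narrow trench and let the coefficients between them vary slowly in the direction
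of the wires. This creates a strong effective drift, much as in a flashing ratchet
\cite{KK}. The drift carries large values of the quotient from $\partial Q_2$ to
the middle of the trench. The wires are built from radially anisotropic
coefficients of the kind used by Meyers \cite{Me}.

Theorem \ref{th3} rests on a Poincar\'e inequality with weight $|\nabla u|^{p-2}$.
For equations with a positive source, such inequalities go back to Damascelli and
Sciunzi \cite{DaS}. Here we obtain one from Bochner's identity and the
monotonicity of a particular solution in $x_3$.

Section \ref{S2} collects the estimates valid for all $p$ and $\alpha$.
The three theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Poincar\'e inequalities on thin sets and the Carleson estimate}\label{S2}

Outside Section \ref{S4}, the letter $\gamma$ stands for positive constants, not
always the same, which depend only on the data $n,p,\Lambda,\alpha,H$.
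We write $a\asymp b$ if $\gamma^{-1}b\le a\le\gamma b$.

We use the following facts from \cite[Chapters 3, 6 and 7]{HKM}: the comparison
principle; Harnack's inequality; the weak Harnack inequality and the pasting lemma
for supersolutions; the regularity of boundary points with an exterior cone; and
the estimates
\begin{equation}\label{sub}
\sup_{B_R}V^p\le\gamma R^{-n}\int_{B_{2R}}V^p\,dx,\qquad
\int|\nabla(\eta V)|^p\,dx\le\gamma\int V^p|\nabla\eta|^p\,dx
\end{equation}
for non-negative subsolutions $V$ and cut-off functions $\eta$.

Every $u\in\cS$ is a subsolution in $Q_2$, as one sees by testing with
$\eta\min\{u/\eps,1\}$ and letting $\eps\to0$. In particular it is locally bounded
in $Q_2$. A compactly supported function in $W^{1,p}(\R^n)$ which vanishes a.e.\
outside $\Omega$ belongs to $W_0^{1,p}(\Omega)$, because its upward translates have
compact support in $\Omega$. This justifies the test functions used below.

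A point $x\in\Omega\cap Q_{7/4}$ at height $h=x_n-f(x')$ is the centre of a ball
of radius $\gamma^{-1}\min\{h,1\}^{1/\alpha}$ contained in $\Omega\cap Q_2$.
A vertical Harnack chain therefore gives
\begin{equation}\label{chain}
|\log u(x)|\le\gamma\big(1+h^{1-1/\alpha}\big),\qquad u\in\cS .
\end{equation}
All cubes below have edges parallel to the axes, and $\log u=-\infty$ outside $\Omega$.

\begin{lemma}\label{alt}
There is $\delta_*>0$, depending only on the data, such that every cube $K$ of side
$\delta\le\delta_*$ which meets $Q_{3/2}$ has at least one of the following properties:
\begin{itemize}
\item[\rm(a)] $\int_K|\varphi|^p\,dx\le\gamma\delta^p\int_K|\nabla\varphi|^p\,dx$
for all $\varphi\in W^{1,p}_0(\Omega)$;
\item[\rm(b)] $|K\cap\{|\log u|\le\gamma\delta^{\alpha-1}\}|\ge2^{-n-1}|K|$
for all $u\in\cS$.
\end{itemize}
If $\overline K\subset\Omega$, then {\rm(b)} holds.
\end{lemma}

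\begin{proof}
Let $\kappa>0$ be small, and suppose that (a) fails with the constant $\kappa^{-p}$.
This is always so if $\overline K\subset\Omega$. Then some
$\varphi\in C_0^\infty(\Omega)$ satisfies $\int_K|\varphi|^p=|K|$ and
$\delta^p\int_K|\nabla\varphi|^p\le\kappa^p|K|$. By the Poincar\'e inequality, the
function $\psi=\min\{2|\varphi|,1\}$ satisfies
$$
|K\cap\{\psi<1\}|+\delta^p\int_K|\nabla\psi|^p\,dx\le\gamma\kappa^p|K| .
$$
Let $K'$ be the concentric cube of side $\delta/2$. Denote by $K_j$, $K'_j$, $\psi_j$
the translates of $K$, $K'$, $\psi$ by $j\delta e_n/4$. Each $\psi_j$ has compact
support in $\Omega$. Since $K$ meets $\Omega$, there is $j_*\le\gamma\delta^{\alpha-1}$
such that $x_n-f(x')\ge\delta^\alpha$ on $K_{j_*}$. For small $\delta_*$ the cubes
$K_0,\dots,K_{j_*}$ lie in $Q_{7/4}$.

Let $\eta_j$ be a cut-off function between $K'_j$ and $K_j$. Testing \eqref{eq} with
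$(\eta_j\psi_j)^pu^{1-p}$ gives
$\int_{K_j'}\psi_j^p|\nabla\log u|^p\le\gamma\delta^{n-p}$. Hence, for $b\in\R$, the
function $T=\min\{\kappa(\log u-b)_+,1\}$ satisfies
$$
\delta^p\int_{K'_j}|\nabla(\psi_jT)|^p\,dx\le\gamma\kappa^p|K'| .
$$
Fix $\kappa$ small. Then $|K'_j\cap\{\psi_j<1\}|\le|K'|/20$. Also, by the Poincar\'e
inequality, one of the sets $\{T=0\}$ and $\{\psi_jT=1\}$ occupies less than $1/20$
of $K'_j$. Apply this with $b=m_j$ and with $b=m_j-1/\kappa$, where $m_j$ is a median
of $\log u$ on $K'_j$. We find that $|\log u-m_j|\le1/\kappa$ on at least $4/5$ of $K'_j$.

Consecutive cubes $K'_j$ share half of their volume, so $|m_j-m_{j+1}|\le2/\kappa$.
By \eqref{chain}, $|m_{j_*}|\le\gamma\delta^{\alpha-1}$. Therefore
$|m_0|\le\gamma\delta^{\alpha-1}$, and (b) follows.
\end{proof}

Put
$$
\delta_k=\gamma_0\,k^{-1/(1-\alpha)},
$$
where $\gamma_0$ is so large that $\gamma(\delta_k/2)^{\alpha-1}\le k$ for the
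constant $\gamma$ in (b).

\begin{lemma}[Thin sets]\label{thin}
There is $k_0$, depending only on the data, with the following property.
Let $k\ge k_0$ and $u\in\cS$. Suppose that $\varphi$ vanishes outside $Q_{3/2}$ and
\begin{equation}\label{small}
|\{\varphi\ne0\}\cap\{|\log u|\le k\}|\le e^{-k}.
\end{equation}
If $\varphi\in W^{1,p}_0(\Omega)$, then
\begin{equation}\label{Pp}
\int|\varphi|^p\,dx\le\gamma\delta_k^p\int|\nabla\varphi|^p\,dx .
\end{equation}
If $n=3$ and $\varphi\in W^{1,2}_0(\Omega)$, then
\begin{equation}\label{P2}
\int\varphi^2\,dx\le\gamma\delta_k^2\log k\int|\nabla\varphi|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes $K$ of side $\delta=\delta_k$. It suffices to prove the
inequalities on each $K$ which meets $Q_{3/2}$. Note that $e^{-k}/\delta_k^n\to0$.
So if $K$ has property (b), then $\varphi$ vanishes on a fixed fraction of $K$, and
the usual Poincar\'e inequality applies. Otherwise $K$ has property (a).
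This proves \eqref{Pp}.

For \eqref{P2}, let $K'$ be the concentric cube of half the side. If
$\overline{K'}\subset\Omega$, then either $K'$ misses $Q_{3/2}$ or it has property (b).
In both cases $\varphi$ again vanishes on a fixed fraction of $K$. Otherwise take
$y\in\overline{K'}\setminus\Omega$. By \eqref{dom}, $K\setminus\Omega$ contains the cylinder
$$
|x'-y'|<\rho:=(\delta/8H)^{1/\alpha},\qquad \delta/8<y_3-x_3<\delta/4 .
$$
On a square of side $\delta$, functions vanishing on a disc of radius $\rho$ satisfy
the $L^2$ Poincar\'e inequality with constant
$\gamma\delta^2\log(\delta/\rho)\le\gamma\delta^2\log k$. Applied on horizontal
sections, this bounds the integral of $\varphi^2$ over a slab of $K$ of thickness
$\delta/8$. The Poincar\'e inequality extends the bound to $K$.
\end{proof}

The next proof is the usual iteration of a growth lemma in the manner of
Landis \cite{La}.

\begin{lemma}[Carleson estimate]\label{carl}
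Every $v\in\cS$ satisfies $v\le\gamma$ in $Q_{4/3}$.
\end{lemma}

\begin{proof}
Let $k\ge k_0$, $R=\gamma_1\delta_k$, $x\in\Omega$ and $B_{4R}(x)\subset Q_{3/2}$.
Let $V=(v-e^k)_+$, and let $\eta$ be a cut-off function between $B_{2R}(x)$ and
$B_{4R}(x)$. The function $\eta V$ vanishes where $|\log v|\le k$. Hence \eqref{sub}
and \eqref{Pp} give
$$
v(x)-e^k\le\gamma\,\frac{\delta_k}{R}\,\sup_{B_{4R}(x)}v\le e^{-2}\sup_{B_{4R}(x)}v,
$$
once $\gamma_1$ is large. So if $v(x)>e^{k+1}$, then $v>e^{k+2}$ somewhere in $B_{4R}(x)$.

Choose $k_1\ge k_0$ with $4\gamma_1\sum_{k\ge k_1}\delta_k<1/12$. If $v>e^{k_1+1}$ at a
point of $Q_{4/3}$, iteration shows that $v$ is unbounded in $Q_{3/2}$.
This is impossible.
\end{proof}

By Lemma \ref{carl} and \eqref{chain}, the set $Q_{4/3}\cap\{v>Mu\}$ lies in a layer
above the graph of $f$ whose height tends to zero as $M\to\infty$. Consequently
\begin{equation}\label{start}
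\int_{Q_{4/3}\cap\{v>Mu\}}v^p\,dx\to0\quad\text{as }M\to\infty,
\end{equation}
uniformly in $u,v\in\cS$ and at a rate depending only on the data.

\section{Energy estimates for the difference of two solutions.
Proof of Theorem \ref{th1}}\label{S3}

Write $p_-=\min\{p,2\}$ and $p_+=\max\{p,2\}$, so that $p_+-p_-=|p-2|$.

\begin{lemma}\label{cacc}
Let $u,v\in\cS$ and $M>0$. Put $V=(v-Mu)_+$ and $\theta=V/v$, with $\theta=0$ outside
$\Omega$. Then for all $0\le\eta\in C_0^\infty(Q_2)$
\begin{equation}\label{main}
\int\big|\nabla\big(\eta\,v\,\theta^{p_+/p}\big)\big|^p\,dx
\le\gamma\int v^p\,\theta^{p_-}|\nabla\eta|^p\,dx,
\end{equation}
where $\gamma$ does not depend on $M$.
\end{lemma}

\begin{proof}
For $\beta\ge1$ the function $v\theta^\beta$ is a Lipschitz function of $(u,v)$, and
\begin{equation}\label{grad}
\nabla(v\theta^\beta)=\beta\theta^{\beta-1}\nabla V+(1-\beta)\theta^\beta\nabla v .
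\end{equation}
Put
$$
a=\eta|\nabla v|,\qquad s=\eta|\nabla V|,\qquad b=v|\nabla\eta|,\qquad
\Phi(a,s)=(a+s)^{p-2}s^2 .
$$
Test the difference of the equations for $v$ and $Mu$ with $\eta^pV$. On $\{V>0\}$ we
have $|\nabla v|+M|\nabla u|\asymp|\nabla v|+|\nabla V|$. So \eqref{str} gives
$\int\Phi(a,s)\le\gamma\int(a+s)^{p-2}s\,\theta b$.

Since $(a+s)^{p-2}s$ increases with $s$, we have
$(a+s)^{p-2}sr\le\eps\Phi(a,s)+\gamma(\eps)\Phi(a,r)$ for $r\ge0$ and $\eps\in(0,1)$.
To see this, treat $r\le\eps s$ and $r>\eps s$ separately. Thus
\begin{equation}\label{c1}
\int\Phi(a,s)\,dx\le\gamma\int\Phi(a,\theta b)\,dx .
\end{equation}
Moreover, $\Phi(a,\theta b)\le\theta^pb^p$ if $p\le2$, and
$\Phi(a,\theta b)\le\theta^2(a+b)^{p-2}b^2$ if $p>2$. In both cases
\begin{equation}\label{c2}
\Phi(a,\theta b)\le\eps\,\theta^2a^p+\gamma(\eps)\,\theta^{p_-}b^p .
\end{equation}

Next test the equation for $v$ with $\eta^pv\theta^2$. By \eqref{grad},
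$$
\int\theta^2a^p\,dx\le\gamma\int\big(\theta a^{p-1}s+\theta^2a^{p-1}b\big)\,dx .
$$
We have $\theta a^{p-1}s\le\eps\theta^2a^p+\gamma(\eps)\Phi(a,s)$. For $s\le a$ this is
Cauchy's inequality, and for $s>a$ the left side is at most $s^p\le\gamma\Phi(a,s)$.
Using Young's inequality for the other term, we obtain
$$
\int\theta^2a^p\,dx\le\gamma\int\big(\Phi(a,s)+\theta^2b^p\big)\,dx .
$$
Together with \eqref{c1} and \eqref{c2}, for small $\eps$, this gives
\begin{equation}\label{c3}
\int\big(\Phi(a,s)+\theta^2a^p\big)\,dx\le\gamma\int\theta^{p_-}b^p\,dx .
\end{equation}

By \eqref{grad}, the integrand on the left of \eqref{main} is at most
$\gamma(\theta^{p_+-p}s^p+\theta^2a^p+\theta^2b^p)$. It remains to note that
$$
\theta^{p_+-p}s^p\le\gamma\Phi(a,s)+\theta^2a^p .
$$
This is clear if $p\ge2$, if $s\ge a$, or if $s\le\theta a$. In the remaining case
$p<2$ and $\theta<s/a<1$, so that $\theta^{2-p}s^p\le a^{p-2}s^2\le\gamma\Phi(a,s)$.
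\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The condition $\alpha>\alpha_p$ means that $\frac1{1-\alpha}-\frac{|p-2|}{p}>1$.
So for small $\kappa>0$ both sequences
$$
\tau_k=k^{-1-\kappa},\qquad \ell_k=\gamma_1\,\delta_k\,\tau_k^{-|p-2|/p}
$$
are summable. The constant $\gamma_1$ is fixed below, independently of $k_1$.
Choose $k_1\ge k_0$ so that $\sum_{k\ge k_1}\ell_k<1/3$ and
$4\tau_k^{-2}e^{-pk}\le e^{-k}$ for $k\ge k_1$. For $k\ge k_1$ define
$$
r_{k_1}=\tfrac43,\qquad r_{k+1}=r_k-\ell_k,\qquad
M_k'=(1+\tau_k)M_k,\qquad M_{k+1}=(1+\tau_k)M_k' .
$$
Write $\theta_M=(1-Mu/v)_+$ in $\Omega$, $\theta_M=0$ elsewhere, and
$$
J_k=\int_{Q_{r_k}}v^p\,\theta_{M_k}^{p_-}\,dx .
$$
We claim that $J_k\le e^{-2pk}$ for all $k\ge k_1$. By \eqref{start}, this holds for
$k=k_1$ if $M_{k_1}\ge1$ is large in terms of the data.

Assume that it holds for some $k$. At points where $\theta_{M_k'}>0$ and
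$u\ge e^{-k}$ we have $v\ge e^{-k}$ and $\theta_{M_k}\ge\tau_k/2$. The set of these
points in $Q_{r_k}$ thus has measure at most $4\tau_k^{-2}e^{pk}J_k\le e^{-k}$.
Let $\eta$ be a cut-off function between $Q_{r_{k+1}}$ and $Q_{r_k}$ with
$|\nabla\eta|\le\gamma/\ell_k$. Then $\varphi=\eta v\theta_{M'_k}^{p_+/p}$ satisfies
\eqref{small}. By \eqref{Pp} and \eqref{main},
$$
\int_{Q_{r_{k+1}}}v^p\,\theta_{M_k'}^{p_+}\,dx\le\gamma(\delta_k/\ell_k)^pJ_k .
$$
Where $\theta_{M_{k+1}}>0$ we have $\theta_{M_k'}\ge\tau_k/2$. Hence
$\theta_{M_{k+1}}^{p_-}\le\gamma\tau_k^{-|p-2|}\theta_{M'_k}^{p_+}$, and
$$
J_{k+1}\le\gamma\,\tau_k^{-|p-2|}(\delta_k/\ell_k)^pJ_k
=\gamma\gamma_1^{-p}J_k\le e^{-2p}J_k
$$
for large $\gamma_1$. This proves the claim.

The levels $M_k$ increase to a finite limit $C$, which depends only on the data.
Since $r_k>1$ and $J_k\to0$, we get $v\le Cu$ in $Q_1$. Interchanging $u$ and $v$
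completes the proof.
\end{proof}

\section{Auxiliary sub- and supersolutions. Proof of Theorem \ref{th2}}\label{S4}

Let $1<p<2$ and $0<\alpha<1-p/2$. Fix $m$ so large that
\begin{equation}\label{m}
m(1-p/2)-5/2\ge\alpha(m+3).
\end{equation}
In particular $m(2-p)\ge3$. For small $\eps>0$ put
\begin{equation}\label{par}
L=\eps^{(3-m(2-p))/2}\ge1,\qquad \sigma=\eps^{m+2},\qquad
\mu=\sigma L=\eps^{(mp+7)/2}.
\end{equation}
In this section constants may depend on $n$, $p$, $m$ and on the auxiliary functions
fixed below, but never on $\eps$.

We work in the strip $\Sigma=\{(y,z):0\le y\le\pi\}$, with the cell
$\Sigma_0=\Sigma\cap\{0\le z\le1\}$. There is a third variable $s\in\R$, and $t=s/L$.
The symbols $\nabla$ and $\dv$ refer to $(y,z)$, while $D$ and $\Dv$ refer to $(y,z,s)$.
A function is \emph{of type} $\beta$ if the shift $z\mapsto z+1$ multiplies it by $e^\beta$.

For a function $\phi(y,z,t)$ and a positive function $w$, we write $\phi=O_*(w)$ if
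$$
|\nabla^j\partial_t^l\phi|\le\gamma(j,l)\,\eps^{-j}w
\quad\text{in }\Sigma_0\times\R,\qquad j,l\ge0 .
$$
Such bounds can be multiplied. If in addition $\phi\asymp w$, then
$\phi^\beta=O_*(w^\beta)$ for every real $\beta$.

\subsection{The linear problem}

\begin{lemma}\label{lin}
For small $\eps$ there exist smooth functions $g(y,z)$, $u(y,z)$, $\zeta_0(y,z,t)$,
$a_3(y,z,t)$, a smooth symmetric $2\times2$ matrix $a(y,z,t)$, and a constant $A$
independent of $\eps$, with the following properties.
\begin{itemize}
\item[\rm(i)] $u$ is of type $1$, $a$ and $a_3$ are of type $p-2$, and $\zeta_0+z$ is
of type $0$.
\item[\rm(ii)] In $\Sigma_0$ we have $\eps^m\le g\le1$, $u\asymp\sin y$,
$|\nabla u|\asymp g$, $a\asymp g^{p-2}I$, $a_3\asymp g^{p-2}$, and
$$
u,\zeta_0=O_*(1),\quad \nabla u=O_*(g),\quad a,a_3=O_*(g^{p-2}),\quad
\nabla\zeta_0=O_*(\eps^{-1}g^{2-p}).
$$
For $|y-\pi/2|\ge\pi/4$ none of these functions depends on $\eps$, and $g=1$.
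\item[\rm(iii)] $\dv(a\nabla u)=0$, and the function $\zeta=\zeta_0+At$ satisfies
\begin{equation}\label{strict}
\dv\big(a\nabla(u\zeta)\big)+\partial_s\big(a_3\,\partial_s(u\zeta)\big)\ge\gamma^{-1}
\quad\text{in }\Sigma_0\times\R .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the equation without wires.}
Let $z_1=1/4$ and $z_2=3/4$. Since $-1<p-2<0$, there is a smooth function $h_0(z)$,
constant near $z_1$ and near $z_2$, with $h_0(z+1)=h_0(z)+p-2$ and $h_0'>-1$. Put
$$
h(z,t)=h_0(z)+h_1(z)\cos t .
$$
Here $h_1\ge0$ is smooth, $1$-periodic, not identically zero, supported near $1/2$
modulo $1$, and so small that $h_z>-1$. Define
$$
a^0=e^h\,{\rm diag}(1+h_z,\,1),\qquad \cL^0=\dv(a^0\nabla\,\cdot\,),\qquad
u^0=e^z\sin y,
$$
$$
u^*=u^0\,\mathcal I(z,t),\qquad
\mathcal I(z,t)=\int_z^\infty e^{-2z'-h(z',t)}\,dz' .
$$
Then $\cL^0u^0=\cL^0u^*=0$. The function $\mathcal I$ is of type $-p$, so $u^*$ is of
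type $1-p$.

For fixed $t$, the operator $e^{-(p-1)z}\cL^0e^z$ is elliptic on the compact cylinder
$[0,\pi]\times\R/\mathbb Z$, and it annihilates $\sin y$. So zero is its principal
Dirichlet eigenvalue, which is simple. By the Fredholm alternative and Green's formula,
for smooth $R$ of type $p-1$ the equation $\cL^0\phi=R$ has a solution of type $1$
vanishing on $\partial\Sigma$ if and only if $\int_{\Sigma_0}Ru^*\,dy\,dz=0$.
Normalized by $\int_{\Sigma_0}\phi u^0\,dy\,dz=0$, the solution is unique, and it is
smooth and $2\pi$-periodic in $t$ whenever $R$ is.

Near $P_i=(\pi/2,z_i)$ we use the conformal coordinates
$$
X=(X_1,X_2)=(e^z\sin y-e^{z_i},\ e^z\cos y),\qquad \rho=|X| .
$$
Fix $r_0\in(0,1)$ so small that the discs $D_i=\{\rho<r_0\}$ have disjoint closures in
$(\pi/4,3\pi/4)\times(0,1)$ and $e^h$ equals a constant $c_i$ on $D_i$. There
$\cL^0=c_ie^{2z}\Delta_X$ and $u^0=e^{z_i}+X_1$.

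Let $\Psi(X)\ge0$ be smooth and radial, supported in $\{r_0/2<\rho<r_0\}$, with
$\int\Psi\,dX=1$. Let $\Psi_i$ be the function of type $p-1$ which equals
$c_ie^{2z}\Psi$ on $D_i$ and vanishes on $\Sigma_0\setminus D_i$. We look for a solution of
\begin{equation}\label{chi0}
\cL^0\chi^0=e^{(p-1)z}+\lambda_1(t)\Psi_1+\lambda_2(t)\Psi_2,\qquad
\chi^0|_{\partial\Sigma}=0,\qquad \chi^0+zu^0\ \text{ of type }1 .
\end{equation}
The function $\cL^0(zu^0)$ is of type $p-1$. By the mean value property,
$\int_{\Sigma_0}\Psi_iu^*=c_ie^{z_i}\mathcal I(z_i,t)$. So the solvability condition reads
$$
\lambda_2(t)=q_0(t)-q(t)\lambda_1(t),\qquad
q(t)=\frac{c_1e^{z_1}\mathcal I(z_1,t)}{c_2e^{z_2}\mathcal I(z_2,t)},
$$
where $q_0$ is a fixed smooth $2\pi$-periodic function.

The function $q$ is not constant. Indeed, $\mathcal I(z_2,t)-e^{-p}\mathcal I(z_1,t)$
is the integral of $e^{-2z-h}$ over $(z_2,z_1+1)$, which is positive and independent
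of $t$. If $q$ were constant, both $\mathcal I(z_i,t)$ would therefore be constant.
But their difference is the integral over $(z_1,z_2)$, which does depend on $t$.

Denote the mean in $t$ by a bar, and take $\lambda_1=1+b(\bar q-q)$. Then
$\bar\lambda_1=1$ and $\bar\lambda_2=\bar q_0-\bar q+b\,(\overline{q^2}-\bar q^{\,2})$.
For a large constant $b$ we thus obtain a smooth solution of \eqref{chi0},
periodic in $t$, with
\begin{equation}\label{means}
\bar\lambda_1\ge1,\qquad\bar\lambda_2\ge1 .
\end{equation}

\emph{Step 2: the wires.}
Let $r\in(0,r_0/8)$; it will be fixed in Step 3. Let $g_0$ be a smooth non-decreasing
function on $(0,\infty)$ with $g_0(\ell)=\ell^m$ for small $\ell$ and $g_0(\ell)=1$ for
$\ell\ge r$. In $D_i$, with the polar frame $e_\rho,e_\vartheta$ of the $X$-plane, put
$$
g=g_0\big(\sqrt{\rho^2+\eps^2}\,\big),\qquad k=\frac{\rho\,\partial_\rho g}{g},\qquad
\tilde a=g^{p-2}\Big(\frac{e_\rho\otimes e_\rho}{1+k}
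+\big(1+(p-1)k\big)\,e_\vartheta\otimes e_\vartheta\Big).
$$
Then $0\le k\le\gamma$. The functions $k$ and $k\,e_\rho\otimes e_\rho$ are smooth and
$O_*(1)$, and $g=O_*(g)$. For $\rho\ge r$ we have $g=1$ and $\tilde a=I$.

Let $\tilde\cL=\dv_X(\tilde a\nabla_X\,\cdot\,)$. The identities
$\partial_\rho(\rho g)=(1+k)g$ and $\partial_\rho(\rho g^{p-1})=(1+(p-1)k)g^{p-1}$ give,
in polar coordinates,
\begin{equation}\label{modes}
\tilde\cL(gX_1)=\tilde\cL(gX_2)=0 .
\end{equation}
In $D_i$ set $u=e^{z_i}+gX_1$, and define $a$ by
$a\nabla\phi\cdot\nabla\phi=c_ie^{2z}\,\tilde a\nabla_X\phi\cdot\nabla_X\phi$.
Then $\dv(a\nabla\,\cdot\,)=c_ie^{2z}\tilde\cL$. In the rest of $\Sigma_0$ set $g=1$,
$u=u^0$ and $a=a^0$. Extend $g$, $u$, $a$ to $\Sigma$ with types $0$, $1$, $p-2$.
They have all the properties stated in the lemma.

\emph{Step 3: moving the sources into the wires.}
Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=1$ on $[0,1]$ and $\psi=0$ on
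$[2,\infty)$. In $D_i$ write $\chi^0=\chi^0(P_i)+\nabla_X\chi^0(P_i)\cdot X+R_i$, and put
$$
\chi^1=\chi^0(P_i)+g\,\nabla_X\chi^0(P_i)\cdot X+\big(1-\psi(\rho/r)\big)R_i .
$$
For $\rho\ge2r$ we have $\chi^1=\chi^0$. For $\rho\le r$ we have $\tilde\cL\chi^1=0$, by
\eqref{modes}. For $r\le\rho\le2r$ we have $|\tilde\cL\chi^1|\le C_0$, with $C_0$
independent of $r$ and $\eps$, because $R_i$ vanishes to second order. Fix $r$ so small that
$$
\kappa:=(C_0+1)\int\psi(\rho/2r)\,dX\le1 .
$$
With $\Psi_\eps(X)=\eps^{-2}\Psi(X/\eps)$, the radial function
$$
G=(C_0+1)\,\psi(\rho/2r)-\lambda_i\Psi+(\lambda_i-\kappa)\Psi_\eps
$$
has integral zero. Hence $\tilde\cL\chi^2=G$ has a radial solution with compact support
in $D_i$, given by
$$
\nabla_X\chi^2=(1+k)\,g^{2-p}\,Z,\qquad Z=\frac{X}{\rho^2}\int_0^\rho G\,\rho'\,d\rho' .
$$
The field $Z$ is a linear combination, with smooth periodic coefficients in $t$, of fixed
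smooth fields and of $\eps^{-1}Z_0(X/\eps)$. Here $Z_0$ has bounded derivatives and
$|Z_0(X)|\le\gamma/(1+|X|)$. Thus $\nabla\chi^2=O_*(\eps^{-1}g^{2-p})$. Also
$$
|\partial_t^l\nabla\chi^2|\le\gamma(l)\,g^{2-p}(\rho^2+\eps^2)^{-1/2}\le\gamma(l),
$$
since $m(2-p)\ge1$. Therefore $\chi^2=O_*(1)$.

Put $\chi=\chi^1+\chi^2$ in the discs, $\chi=\chi^0$ in the rest of $\Sigma_0$, and
$\zeta_0=\chi/u$. This quotient is smooth up to $\partial\Sigma$, where $\chi^0$ vanishes
and $u^0$ has simple zeros. By \eqref{chi0} it extends smoothly to $\Sigma$ with
$\zeta_0+z$ of type $0$. Since $\nabla\chi^1=O_*(g)$ and $g\le g^{2-p}$, it obeys the
bounds in (ii).

By \eqref{chi0}, the choice of $G$ and the inequality $\kappa\le\bar\lambda_i$ from
\eqref{means},
\begin{equation}\label{cross}
\dv(a\nabla\chi)\ge\gamma^{-1}+\partial_tE\quad\text{in }\Sigma_0,
\end{equation}
where
$$
E=c_ie^{2z}\,\Psi_\eps\int_0^t(\lambda_i-\bar\lambda_i)\,dt'\ \text{ in }D_i,\qquad
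E=0\ \text{ elsewhere in }\Sigma_0 .
$$
The function $E$ is periodic in $t$, so $E=O_*(\eps^{-2})$. It is supported in
$\{\rho\le\eps\}$, where $g\asymp\eps^m$.

\emph{Step 4: the conductivity along the wires.}
Fix $A$ so that $\zeta_t=A+\partial_t\zeta_0\ge1$. Define $a_3$ in $\Sigma_0$ by
$$
a_3\,u\,\zeta_t=u\,|\nabla u|^{p-2}-L^2E,
$$
and extend it with type $p-2$. By \eqref{par}, $L^2E=O_*(\eps g^{p-2})$. Hence for small
$\eps$ the function $a_3$ satisfies (ii). Since $u$ does not depend on $t$,
$$
\partial_s\big(a_3\,\partial_s(u\zeta)\big)=L^{-2}\partial_t(a_3u\zeta_t)=-\partial_tE .
$$
Finally, $\dv(a\nabla(u\zeta))=\dv(a\nabla\chi)$, so \eqref{strict} follows from
\eqref{cross}.
\end{proof}

\subsection{The nonlinear problem}

Fix a smooth function $\omega(y)$ with $0\le\omega\le1$, which equals $1$ near $0$ and
$\pi$ and vanishes on $[\pi/4,3\pi/4]$. With $u$ and $\zeta$ from Lemma \ref{lin}, put
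\begin{equation}\label{vpm}
v_\pm=\big(u\mp\mu^2e^z\omega(y)\big)\,e^{\pm\mu\zeta}.
\end{equation}
By Lemma \ref{lin}, throughout $\Sigma\times\R$,
\begin{equation}\label{size}
u\asymp e^z\sin y,\qquad |\mu\zeta+\mu z|\le\gamma(\mu+\sigma|s|).
\end{equation}

\begin{lemma}\label{nonlin}
For small $\eps$ there is a smooth symmetric $3\times3$ matrix $\M_\eps\asymp I$ on
$\Sigma\times\R$ such that the associated field \eqref{model} satisfies
$$
\Dv\A(Dv_+)\ge0\ge\Dv\A(Dv_-).
$$
\end{lemma}

\begin{proof}
Put
$$
\xi=\nabla u,\qquad \eta=\mu u\nabla\zeta,\qquad
\tau=\mu u\,\partial_s\zeta=\sigma u\zeta_t,\qquad F=\frac{a\xi}{p-1},
$$
$$
B=a+(2-p)\frac{F\otimes F}{F\cdot\xi},\qquad W=F\cdot\xi+a_3\tau^2,\qquad
\M_\eps=W^{\frac{2-p}{p}}\begin{pmatrix}B&0\\0&a_3\end{pmatrix}.
$$
Then $\dv F=0$ and $B\xi=F$. The function $W$ is of type $p$, so $\M_\eps$ is periodic
in $z$. The shift $z\mapsto z+1$ multiplies $v_\pm$ by positive constants. It is
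therefore enough to work in $\Sigma_0\times\R$.

By \eqref{par} and $g\ge\eps^m$,
\begin{equation}\label{smallpar}
\theta:=\mu\eps^{-1}g^{1-p}\le\eps^4,\qquad \sigma^2g^{-2}\le\eps^4,\qquad
\mu\le\eps^4,\qquad L^{-2}g^{p-2}\le\eps^{-3}.
\end{equation}
Hence $W=(F\cdot\xi)(1+O_*(\eps^4))\asymp g^p$. Since $B\asymp g^{p-2}I$ and
$a_3\asymp g^{p-2}$, we get $\M_\eps\asymp I$.

First consider $v^0_\pm=ue^{\pm\mu\zeta}$. We have
$Dv^0_\pm=e^{\pm\mu\zeta}(\xi\pm\eta,\pm\tau)$ and
$$
Y_\pm:=\A(\xi\pm\eta,\pm\tau)
=\Big(1+\frac{\pm2F\cdot\eta+B\eta\cdot\eta}{W}\Big)^{\frac{p-2}{2}}
\big(F\pm B\eta,\ \pm a_3\tau\big).
$$
Since $\eta=O_*(\theta g)$, the scalar factor equals
$1\pm(p-2)\frac{F\cdot\eta}{F\cdot\xi}+O_*(\eps^4\theta)$. By the definition of $B$,
and since $g^{p-1}\theta=\mu/\eps$,
\begin{equation}\label{flux}
Y_\pm=\big(F\pm a\eta+O_*(\mu\eps^3),\ \ \pm a_3\tau+O_*(\eps^4\sigma g^{p-2})\big).
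\end{equation}
Now
\begin{equation}\label{expr}
e^{\mp(p-1)\mu\zeta}\,\Dv\A(Dv^0_\pm)=\Dv Y_\pm\pm(p-1)\mu\,D\zeta\cdot Y_\pm .
\end{equation}
The remainders in \eqref{flux} contribute at most
$\gamma(\mu\eps^2+\eps^4\mu L^{-2}g^{p-2})\le\gamma\mu\eps$ to $\Dv Y_\pm$.
Replacing $Y_\pm$ by $(F,0)$ in the last term of \eqref{expr} causes an error of at most
$\gamma(\mu^2\eps^{-2}+\mu^2L^{-2}g^{p-2})\le\gamma\mu\eps$.
Up to these errors, \eqref{expr} equals
$$
\pm\mu\big[\dv(u\,a\nabla\zeta)+a\nabla u\cdot\nabla\zeta
+\partial_s(a_3u\,\partial_s\zeta)\big].
$$
Since $\dv(a\nabla u)=0$, the bracket is the left side of \eqref{strict}.
So it is at least $\gamma^{-1}$.

On the support of $\omega$ we have $|\xi|\asymp1$, and $u$, $D\zeta$, $\M_\eps$ and their
derivatives are bounded independently of $\eps$. Replacing $v^0_\pm$ by $v_\pm$ therefore
changes the left side of \eqref{expr} by at most $\gamma\mu^2$. For small $\eps$ the main
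term dominates, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Put
$$
\delta=\eps^{m+3},\qquad N=\eps^{-2}/\mu .
$$
By \eqref{par} and \eqref{m}, $N\delta=\eps^{m(1-p/2)-5/2}\le\delta^\alpha$. Let the
trench $T_\eps\subset\R^n$ consist of the points with
\begin{equation}\label{map}
x_1=\delta s,\qquad x_2=\eps+\delta\Big(y-\frac\pi2\Big)\Big(2+\frac zN\Big),\qquad
x_n=\delta z,
\end{equation}
where $s\in\R$, $0<y<\pi$ and $-N<z\le0$. If $n>3$, the other coordinates are free.
Let $\eps$ run through the numbers $2^{-j}$, $j\ge j_0$, with $j_0$ large. Then the
trenches have disjoint closures. Set
$$
\Omega=\{x_n>0\}\cup\bigcup_\eps T_\eps .
$$
This is the region above the graph of a function $f(x_2)\le0$. The graph consists of
disjoint trapezoids of depth $N\delta\le\delta^\alpha$ and slope at most $N$.
Hence \eqref{dom} holds with $H=1$.

Up to the dilation by $\delta$, the map \eqref{map} is bi-Lipschitz uniformly in $\eps$.
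It therefore transforms the equation of Lemma \ref{nonlin} into an equation of the form
\eqref{eq}, \eqref{model} in $T_\eps$, with $\M\asymp I$. If $n>3$, we first extend
$\M_\eps$ by an identity block and dilate the extra variables by $\delta$ as well.
Outside the trenches put $\M=I$. In each trench, $v_+$ is then a subsolution and $v_-$
is a supersolution.

Let $d(x)=\dist(x,\R^n\setminus\Omega)$. Let $u_1$ and $u_2$ solve \eqref{eq} in
$\Omega\cap Q_2$ with the boundary values $(x_n)_+$ and $d$, respectively. Every boundary
point of $\Omega\cap Q_2$ has an exterior cone. So these functions are continuous up to
the boundary, and they vanish on $\partial\Omega\cap Q_2$. They are positive by Harnack's
inequality. After division by $u_i(x^0)$ they belong to $\cS$.

Fix a trench. In $T_\eps\cap Q_2$ we have $\sigma|s|\le2/\eps$. Let $x^\eps$ be its point
with $y=\pi/2$, $z=-N/2$, $s=0$, and any free coordinates equal to zero.
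By \eqref{vpm} and \eqref{size},
\begin{equation}\label{point}
v_\pm(x^\eps)\asymp e^{-N/2\pm\mu N/2}.
\end{equation}

\emph{Upper bound for $u_1$.}
The function $u_1$ vanishes on $\partial(T_\eps\cap Q_2)$, except on the mouth
$\{x_n=0\}$. There $u_1\le8$ and $v_-\ge\gamma^{-1}\mu^2e^{-\gamma/\eps}$.
Since $v_->0$, the comparison principle gives
\begin{equation}\label{up}
u_1\le e^{\gamma/\eps}\,v_-\quad\text{in }T_\eps\cap Q_2 .
\end{equation}

\emph{Lower bound for $u_2$.}
Let $b_\eps$ be the supremum of $v_+$ over $T_\eps\cap Q_2\cap\{z\le1-N\}$.
By \eqref{vpm} and \eqref{size},
$$
0<b_\eps\le e^{\gamma/\eps}e^{-(1-\mu)N},\qquad
v_+\le e^{\gamma/\eps}\ \text{ in }T_\eps\cap Q_2 .
$$
Moreover, $v_+\le0$ where $\sin y\le\gamma^{-1}\mu^2$. Thus $v_+-b_\eps$ can be positive
only where $d\ge d_0:=\gamma^{-1}\mu^2\delta$.

We claim that $u_2(x)\ge\gamma^{-1}d_0$ at each point $x\in\partial(T_\eps\cap Q_2)$ with
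$d(x)\ge d_0$. On $\partial Q_2$ this is the boundary condition. Otherwise $x$ lies on the
mouth. Since $\M=I$ in the upper half-space, comparison gives $u_2\ge x_n$ in
$Q_2\cap\{x_n>0\}$. Extend $\min\{u_2,d_0/2\}$ by $d_0/2$ outside $Q_2$. By the pasting
lemma, the result is a non-negative supersolution in $B_{d_0/2}(x)$. It is at least $x_n$
in the upper half of this ball. The weak Harnack inequality now gives the claim.
By comparison,
\begin{equation}\label{low}
u_2\ge e^{-\gamma/\eps}\,(v_+-b_\eps)\quad\text{in }T_\eps\cap Q_2 .
\end{equation}

Since $N\ge\eps^{-2}$, we have $b_\eps\le v_+(x^\eps)/2$ for small $\eps$.
Now \eqref{point}--\eqref{low} and $\mu N=\eps^{-2}$ yield
$$
\frac{u_2(x^\eps)}{u_1(x^\eps)}\ge\exp\big(\eps^{-2}-\gamma\eps^{-1}\big).
$$
As $\eps\to0$, the right side tends to infinity and $x^\eps\to0$.
Theorem \ref{th2} is proved. \qed

\section{Monotone $p$-harmonic functions. Proof of Theorem \ref{th3}}\label{S5}

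In this section $n=3$, $p>2$ and $\A(x,\xi)=|\xi|^{p-2}\xi$.

\begin{lemma}\label{weight}
There is $u_*\in\cS$ such that, with $w=|\nabla u_*|^{p-2}$, every
$\varphi\in W^{1,p}_0(\Omega\cap Q_2)$ satisfies $\varphi\sqrt w\in W^{1,2}_0(\Omega)$ and
\begin{equation}\label{wp}
\int|\nabla(\varphi\sqrt w\,)|^2\,dx\le\gamma\int w\,|\nabla\varphi|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde f$ be continuous and $10$-periodic in $x_1$ and $x_2$, with
$|\tilde f|\le2H$ and $\tilde f=f$ for $|x'|\le2$. For $\eps\ge0$ let $u_\eps$ minimize
$$
\int_{(0,10)^2\times\R}\big((\eps^2+|\nabla u|^2)^{p/2}-\eps^p\big)\,dx
$$
among the periodic functions in $W^{1,p}_{\rm loc}(\R^3)$ which equal $0$ a.e.\ in
$\{x_3\le\tilde f\}$ and $1$ in $\{x_3\ge8H\}$. The minimizer is unique.

For $h>0$ put $u^h_\eps=u_\eps(\cdot+he_3)$. Then $\min\{u_\eps,u_\eps^h\}$ competes with
$u_\eps$, and $\max\{u_\eps,u_\eps^h\}$ competes with $u_\eps^h$ in the translated problem.
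The two pairs have the same total energy. Uniqueness gives $u_\eps\le u_\eps^h$, that is,
$\partial_3u_\eps\ge0$. By uniform convexity, $u_\eps\to u_0$ in $W^{1,p}_{\rm loc}$ as
$\eps\to0$. We take $u_*=u_0/u_0(x^0)\in\cS$.

For $\eps>0$ the function $U=u_\eps(x)+\eps x_4$ is $p$-harmonic in
$(\Omega\cap Q_2)\times\R$. Its gradient does not vanish, so it is smooth. Put
$$
X=\frac{D^2U}{|\nabla U|},\qquad \nu=\frac{\nabla U}{|\nabla U|},\qquad
w_\eps=|\nabla U|^{p-2},\qquad
\cL=\dv\big(w_\eps(I+(p-2)\nu\otimes\nu)\nabla\,\cdot\,\big).
$$
Then
\begin{equation}\label{con}
\tr X+(p-2)X\nu\cdot\nu=0,\qquad Xe_4=0,
\end{equation}
and $\cL\,\partial_iU=0$ for all $i$. The latter equations give Bochner's identity
\begin{equation}\label{boch}
\cL\log|\nabla U|=w_\eps\,\mathcal Q,\qquad
\mathcal Q=|X|^2+(p-4)|X\nu|^2-2(p-2)(X\nu\cdot\nu)^2 .
\end{equation}

We claim that there are $\gamma_2,\gamma_3>0$, depending only on $p$, such that
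\begin{equation}\label{kato}
|X|^2\le\gamma_2\,\mathcal Q+\gamma_3|Xe_3|^2
\end{equation}
for all unit vectors $\nu$ and symmetric matrices $X$ satisfying \eqref{con}.
By homogeneity and compactness, it suffices to show that $\mathcal Q>0$ when $X\ne0$ and
$Xe_3=0$. Such a matrix has rank at most $2$. In an orthonormal basis beginning with $\nu$,
$$
X=\begin{pmatrix}c&b^{T}\\ b&Y\end{pmatrix},\qquad \tr Y=-(p-1)c,\qquad
\mathcal Q=|Y|^2+(p-2)|b|^2-(p-1)c^2 .
$$
If $c=0$, then $\mathcal Q>0$. Otherwise we may assume $c=1$. Then $Y-b\otimes b$ has rank
at most $1$, so $Y$ has at most one negative eigenvalue. By the trace condition this
eigenvalue is at most $-(p-1)$. Hence $\mathcal Q\ge(p-1)(p-2)>0$, and \eqref{kato} follows.

Let $\varphi\in C_0^\infty(\Omega\cap Q_2)$. All the functions below are independent of
$x_4$, and we integrate over $\R^3$. The function $\partial_3U+\eps$ is annihilated by
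$\cL$, is positive, and is at most $2|\nabla U|$. Testing its equation with
$\varphi^2/(\partial_3U+\eps)$ gives
$$
\int w_\eps\varphi^2|Xe_3|^2\,dx\le\gamma\int w_\eps|\nabla\varphi|^2\,dx .
$$
Testing \eqref{boch} with $\varphi^2$ gives
$$
\int w_\eps\varphi^2\mathcal Q\,dx\le\gamma\int w_\eps|\varphi|\,|X|\,|\nabla\varphi|\,dx .
$$
By \eqref{kato} and Cauchy's inequality,
$\int w_\eps\varphi^2|X|^2\le\gamma\int w_\eps|\nabla\varphi|^2$.
Since $|\nabla\sqrt{w_\eps}|\le\gamma\sqrt{w_\eps}\,|X|$, this is \eqref{wp} with $w_\eps$
in place of $w$.

Finally, $w_\eps\to|\nabla u_0|^{p-2}$ in $L^{p/(p-2)}(\Omega\cap Q_2)$. We let $\eps\to0$
and then use the density of $C_0^\infty$ in $W^{1,p}_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
It suffices to prove $v\le Cu$ in $Q_1$ when one of the functions $u,v\in\cS$ is $u_*$. Put
$$
d_k=\delta_k\log k,\qquad \ell_k=\gamma_1d_k,\qquad \tau_k=k^{-2},
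$$
where $\gamma_1\ge1$ is fixed below. These sequences are summable for every $\alpha>0$.
For $k\ge k_1$ define
$$
r_{k_1}=\tfrac54,\qquad r_{k+1}=r_k-\ell_k,\qquad M_{k+1}=(1+\tau_k)M_k,\qquad
V_k=(v-M_ku)_+ .
$$
We take $k_1\ge k_0$ so large that, for $k\ge k_1$, the numbers $d_k$ decrease, $r_k>1$,
$M_k\le2M_{k_1}$ and $\tau_k^{-p}e^{-pk}\le e^{-k}$.

Let $w=|\nabla v|^{p-2}$ if $v=u_*$, and $w=|M_{k_1}\nabla u|^{p-2}$ otherwise. In both
cases \eqref{wp} holds. On $\{V_k>0\}$ we have
\begin{equation}\label{cmp}
(|\nabla v|+|\nabla V_k|)^{p-2}\asymp w+|\nabla V_k|^{p-2},
\end{equation}
with constants independent of $M_{k_1}$. So the proof of \eqref{c1} applies with
$a=\eta w^{1/(p-2)}$. For cut-off functions $0\le\eta\le1$ it gives
\begin{equation}\label{c4}
\int\eta^p\big(w|\nabla V_k|^2+|\nabla V_k|^p\big)\,dx
\le\gamma\int\big(wV_k^2|\nabla\eta|^2+V_k^p|\nabla\eta|^p\big)\,dx .
\end{equation}
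We show by induction that
$$
J_k:=\int_{Q_{r_k}}\big(d_k^{\,p-2}wV_k^2+V_k^p\big)\,dx\le e^{-2pk}.
$$

By Lemma \ref{carl}, \eqref{sub} and \eqref{main}, the gradients of $v$ and $V_{k_1}$ are
bounded in $L^p(Q_{5/4})$, independently of $M_{k_1}$. Hence \eqref{cmp} and H\"older's
inequality give $J_{k_1}\le\gamma\|V_{k_1}\|^2_{L^p(Q_{5/4})}$. By \eqref{start}, the
induction starts if $M_{k_1}\ge1$ is large in terms of the data.

Assume the bound for some $k$. Where $V_{k+1}>0$ and $u\ge e^{-k}$, we have
$V_k\ge\tau_ke^{-k}$. The set of these points in $Q_{r_k}$ therefore has measure at most
$e^{-k}$. Let $\eta$ be a cut-off function between $Q_{r_{k+1}}$ and $Q_{r_k}$. Apply
\eqref{Pp} to $\eta V_{k+1}$ and \eqref{P2} to $\eta^{p/2}V_{k+1}\sqrt w$. Then use
\eqref{wp} and \eqref{c4}. We obtain
$$
\begin{aligned}
J_{k+1}&\le\gamma d_k^{\,p}\int\big(w|\nabla(\eta^{p/2}V_{k+1})|^2
+|\nabla(\eta V_{k+1})|^p\big)\,dx\\
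&\le\gamma d_k^{\,p}\int_{Q_{r_k}}\big(\ell_k^{-2}wV_k^2+\ell_k^{-p}V_k^p\big)\,dx
\le\gamma\gamma_1^{-2}J_k\le e^{-2p}J_k
\end{aligned}
$$
for large $\gamma_1$. Thus $J_k\to0$, and $v\le2M_{k_1}u$ in $Q_1$.
\end{proof}

\end{document}
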